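# The K-theory of Heegaard quantum lens spaces from the index of one isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajac, Rennie and Zieliński proved that the natural line bundle over a Heegaard quantum lens space is not stably free, and that its reduced class generates the torsion of $K_0$. We give a short proof from the defining relations. The sphere algebra contains an isometry $s$ of degree one. The line bundle has class $[1]-[1-ss^*]$, and the only relation in $K_0$ comes from the index of $s^N$.

## 1. The theorem and its background

Let $p,q\in[0,1)$, $\theta\in\mathbb R$ and $\lambda=e^{2\pi i\theta}$. The Heegaard quantum sphere $A=C(S^3_{pq\theta})$ of [BHMS] is the universal unital C\*-algebra generated by $a,b$ subject to

$$
\begin{gathered}
a^*a-paa^*=1-p,\qquad b^*b-qbb^*=1-q,\\
ab=\lambda ba,\qquad ab^*=\bar\lambda b^*a,\qquad (1-aa^*)(1-bb^*)=0 .
\end{gathered}\tag{1}
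$$

The circle $\mathbb T$ acts on $A$ by $\alpha_z(a)=za$ and $\alpha_z(b)=zb$. Fix $N\ge2$, let $\omega=e^{2\pi i/N}$, and let $G\subset\mathbb T$ be the group generated by $\omega$. Put

$$A_k=\{x\in A:\alpha_\omega(x)=\omega^kx\}\qquad(0\le k<N).$$

The Heegaard quantum lens space of [HMS] is the fixed-point algebra $B=C(L^N_{pq\theta})=A_0$. Its natural line bundle is the left $B$-module $L_N=A_1$.

**Theorem.** *There is a projection $e\in B$ whose class has order exactly $N$, such that*

$$K_0(B)=\mathbb Z\,[1]\oplus(\mathbb Z/N)\,[e],\qquad K_1(B)\cong\mathbb Z .$$

*Each $A_k$ is finitely generated projective, with $[A_k]=[1]-k[e]$. In particular, $L_N$ is not stably free, and $[L_N]-[B]$ generates the torsion subgroup of $K_0(B)$.*

### Previous work

The K-groups and the assertions about $L_N$ are due to Hajac, Rennie and Zieliński [HRZ], who work with irrational $\theta$. Theirs is the only proof I know of in the literature. It has four ingredients:

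1. An equivariant description of $A$ as a pullback of two quantum solid tori over a noncommutative torus. This rests on the main technical theorem of [BHMS].
2. The K-groups of the three resulting fixed-point algebras, and the four maps between them induced by the gluing.
3. The Mayer–Vietoris sequence, with an explicit formula for the Bass connecting homomorphism transferred from algebraic K-theory.
4. The theory of strong connections, which produces a projection representing $L_N$.

For the different lens spaces obtained from $q$-deformed spheres, torsion line bundles have been found with Gysin sequences [ABL, AKL]. Applying that method to $B$ would require the K-theory and line bundle classes of the mirror quantum sphere [HMS], a description of $B$ as a Pimsner algebra, and Pimsner's exact sequence.

### What is new

The contribution is a simpler proof. It dispenses with ingredients 1, 3 and 4. Of ingredient 2 it keeps only the K-groups of one solid torus, so neither the gluing maps nor the K-theory of the noncommutative torus is needed.

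We use the ideal generated by the single projection $e=1-ss^*$. The sphere relation says exactly that the second generating isometry becomes unitary when cut down by $e$. This unitary cancels the degree of $s$ and gives *invariant* matrix units for the ideal. One can then read off both the fixed-point ideal and the index of $s^N$.

Some of the objects are known. The isometries come from [BHMS], and the projection $ss^*$ represents $L_N$ already in [HRZ]. Ideals of the form $\mathcal K\otimes C(\mathbb T)$ in the untwisted sphere algebra appear, for example, in [Sh]. No result from these papers is assumed.

Section 2 reproves the change of generators, and Section 3 proves the theorem. Sections 4 and 5 are optional complements.

### Standard facts used

Let $\mathcal K$ be the compact operators on $\ell^2(\mathbb N)$, with matrix units $E_{ij}$, $i,j\ge0$. Let $\mathcal T$ be the Toeplitz algebra, the universal C\*-algebra of an isometry. We use stability, the six-term sequence, the K-groups of $C(\mathbb T)$, and the following two facts.

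**(F1)** If a unitary $V$ in a quotient $B/I$ lifts to an isometry $v\in B$, then its index is $\partial[V]=-[1-vv^*]\in K_0(I)$ [RLL, §9.2].

**(F2)** A crossed product $\mathcal T\rtimes\mathbb Z$ with canonical unitary $V$ has $K_0=\mathbb Z[1]$ and $K_1=\mathbb Z[V]$, both infinite cyclic.

Fact (F2) is immediate from the Pimsner–Voiculescu sequence [PV], because $K_0(\mathcal T)=\mathbb Z[1]$, $K_1(\mathcal T)=0$, and every automorphism fixes $[1]$. Section 5 proves the case we need directly.

## 2. Isometric generators

**Lemma** ([BHMS, Theorem 2.8]). *The algebra $A$ is the universal C\*-algebra generated by isometries $s,t$ with*

$$st=\lambda ts,\qquad st^*=\bar\lambda t^*s,\qquad(1-ss^*)(1-tt^*)=0. \tag{2}$$

*Moreover, $\alpha_z(s)=zs$ and $\alpha_z(t)=zt$.*

*Proof.* We give mutually inverse substitutions between (1) and (2). Since $a^*a\ge1-p$, the element $s=a|a|^{-1}$ is an isometry, and $\alpha_z(s)=zs$. Put $e=1-ss^*$ and $X=1-aa^*$. Then $a^*a=1-pX$, so $X=e+psXs^*$. Iterating gives

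$$X=\sum_{k\ge0}p^ks^kes^{*k},\qquad a=s(1-pX)^{1/2}.$$

Conversely, for any isometry $s$, these formulas define $0\le X\le1$ and an element $a$ with $a^*a=1-pX$ and $aa^*=1-X$. Hence $a^*a-paa^*=1-p$ and $a|a|^{-1}=s$. In the same way $b$ corresponds to $t$, with $f=1-tt^*$ and $Y=1-bb^*$.

In either presentation, a word in one generator and its adjoint, containing each equally often, commutes with the other generator and its adjoint. Each substitution multiplies a generator by a limit of linear combinations of such words in that generator. It therefore preserves the two commutation relations.

Finally, the sphere relations are equivalent, since $ef=eXYf$ and $XY=\sum_{k,l}p^kq^l\,s^kt^l(ef)\,t^{*l}s^{*k}$. ∎

## 3. Proof of the theorem

Let $e=1-ss^*\in B$. Let $J$ be the closed ideal of $A$ generated by $e$, and let $\pi:A\to A/J$ be the quotient map. Put $I=J\cap B$ and $D=\pi(B)$, so that

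$$0\longrightarrow I\longrightarrow B\overset{\pi}{\longrightarrow}D\longrightarrow0 \tag{3}$$

is exact. Averaging over $G$ shows that $D=(A/J)^G$.

**Step 1: the ideal.** By (2), $t$ commutes with $e$, and $ett^*=e$. So $u=et$ is a unitary of $eAe$. Write $u^0=e$ and $u^{-1}=u^*$, and set

$$v_i=s^iu^{-i}\qquad(i\ge0).$$

These elements are $G$-invariant. Since $s^*e=0$, they satisfy

$$v_i^*v_j=\delta_{ij}e,\qquad v_iv_i^*=s^ies^{*i}.$$

Hence $E_{ij}\otimes c\mapsto v_icv_j^*$ defines an injective \*-homomorphism $\mathcal K\otimes C^*(u)\to J$.

This map is onto. Every word in $s,t,s^*,t^*$ is a scalar multiple of some $s^it^kt^{*l}s^{*j}$. So $Ae$ is the closed span of the elements $v_iu^m$ with $m\in\mathbb Z$, and $J$ is the closed span of the elements $v_iu^mv_j^*$.

Under this isomorphism $G$ acts only on $C^*(u)$, by $u\mapsto\omega u$. Therefore

$$I\cong\mathcal K\otimes C^*(u^N).$$

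We have $e\ne0$, because the unilateral shift and $\operatorname{diag}(\lambda^{-n})$ satisfy (2). The spectrum of $u^N$ in $eAe$ is thus nonempty. It is rotation invariant because $\alpha_z(u^N)=z^Nu^N$, so it equals $\mathbb T$. It follows that $K_0(I)=\mathbb Z[e]\cong\mathbb Z$ and $K_1(I)\cong\mathbb Z$. Also, for every $k\geq 0$,

$$[1-s^ks^{*k}]=\sum_{i<k}[v_iv_i^*]=k[e]\quad\text{in }K_0(I). \tag{4}$$

**Step 2: the quotient.** Passing to $A/J$ adds to (2) the relation that $U=\pi(s)$ is unitary. In terms of $U$ and the $G$-invariant isometry $W=U^*\pi(t)$, the relations (2) reduce to

$$UWU^*=\lambda W. \tag{5}$$

Thus $A/J=\mathcal T\rtimes\mathbb Z$, where $\mathcal T=C^*(W)$. The group $G$ fixes $\mathcal T$ and rotates $U$, so

$$D=C^*(W,U^N)=\mathcal T\rtimes N\mathbb Z .$$

(The canonical surjection $\mathcal T\rtimes N\mathbb Z\to D$ is injective, as it respects the faithful conditional expectations onto $\mathcal T$.) By (F2),

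$$K_0(D)=\mathbb Z[1]\cong\mathbb Z,\qquad K_1(D)=\mathbb Z[U^N]\cong\mathbb Z. \tag{6}$$

**Step 3: the index.** The unitary $U^N$ lifts to the isometry $s^N\in B$. By (F1) and (4),

$$\partial[U^N]=-[1-s^Ns^{*N}]=-N[e].$$

So (3) gives the exact sequence

$$\mathbb Z[U^N]\xrightarrow{\ -N\ }\mathbb Z[e]\longrightarrow K_0(B)\overset{\pi_*}{\longrightarrow}\mathbb Z[1].$$

The last map is onto and is split by $[1]\mapsto[1]$. Hence

$$K_0(B)=\mathbb Z[1]\oplus(\mathbb Z/N)[e].$$

Since $\partial$ is injective and $\pi_*$ is onto, the rest of the six-term sequence gives $K_1(B)\cong K_1(I)\cong\mathbb Z$.

**Step 4: the line bundles.** Right multiplication by $s^{*k}$ is an isomorphism of left $B$-modules $A_k\to Bs^ks^{*k}$. Its inverse is right multiplication by $s^k$. So $A_k$ is finitely generated projective, and (4) gives

$$[A_k]=[1]-k[e].$$

In particular, $[L_N]-[B]=-[e]$ generates the torsion subgroup. The class of a stably free module lies in $\mathbb Z[1]$. The class $[1]-[e]$ does not, because $N\ge2$. Hence $L_N$ is not stably free. ∎

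## 4. Two complements

**The algebraic line bundle.** The algebraic corollary in [HRZ] also follows without strong connections. Let $\mathcal O$ be the \*-algebra presented by (1), and define $\mathcal O_k$ in the same way as $A_k$. With $X=1-aa^*$ and $Y=1-bb^*$, put

$$x=\begin{pmatrix}a\\ b\end{pmatrix},\qquad y=\begin{pmatrix}a^*& pXb^*\end{pmatrix}.$$

Then $yx=(1-pX)+pX(1-qY)=1$, so $xy$ is an idempotent in $M_2(\mathcal O_0)$. Right multiplication by $y$ gives isomorphisms $\mathcal O_1\cong\mathcal O_0^2\,xy$ and $L_N\cong B^2xy$, each inverted by right multiplication by $x$. Thus $B\otimes_{\mathcal O_0}\mathcal O_1\cong L_N$. Extension of scalars preserves stable freeness, so $\mathcal O_1$ is not stably free over $\mathcal O_0$.

**Other lens spaces.** The theorem also holds when the generator of $G$ acts by $a\mapsto\omega a$, $b\mapsto\omega^rb$, where $\gcd(r,N)=1$, and the $A_k$ are defined by this action. Choose $r'$ with $rr'\equiv1\pmod N$, and use the $G$-invariant elements

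$$v_i=s^iu^{-ir'},\qquad W=U^{-r}\pi(t).$$

We still have $C^*(u)^G=C^*(u^N)$, and the rest of Section 3 is unchanged.

## 5. Avoiding the Pimsner–Voiculescu sequence

Here is a direct proof of (6) from the presentation (5). It uses the rotation homotopy familiar from Cuntz [Cu] and Pimsner [Pi, §4]. With this replacement, the computation of $K_0(B)$ and all assertions about line bundles are independent even of Bott periodicity.

Put $Q=A/J$ and $C=C^*(U^N)\subset D$. The algebra $Q$ maps onto a rotation algebra, so it has a tracial state. Thus $[1]$ has infinite order in $K_0(D)$. The class $[U^N]$ has infinite order because its index is $-N[e]$. As in Step 1, $C\cong C(\mathbb T)$. It therefore suffices to show that $K_*(C)\to K_*(D)$ is onto.

Let $\mathcal B$ be the bounded operators on $\ell^2(\mathbb N)$. Let $S$ be the unilateral shift, $P=E_{00}$, and $\Lambda=\operatorname{diag}(\lambda^n)$. Tensor products are minimal. For $0\le\tau\le\pi/2$, set

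$$
\begin{aligned}
\varphi_\tau(U)&=U\otimes\Lambda,\\
\varphi_\tau(W)&=1\otimes S(1-P)+\cos\tau\,(1\otimes SP)+\sin\tau\,(W\otimes P).
\end{aligned}
$$

The three summands have orthogonal ranges, and it follows that $\varphi_\tau(W)$ is an isometry. Conjugation by $U\otimes\Lambda$ multiplies each summand by $\lambda$. By (5), we obtain a homotopy of \*-homomorphisms $\varphi_\tau:Q\to Q\otimes\mathcal B$. Checking on generators gives three properties.

- The map $\varphi_{\pi/2}$ is the orthogonal sum of $j(x)=x\otimes P$ and the homomorphism $\psi$ given by $\psi(U)=U\otimes\Lambda(1-P)$ and $\psi(W)=1\otimes S(1-P)$.
- Every $\varphi_\tau$ agrees with $\psi$ modulo $Q\otimes\mathcal K$.
- The maps $\varphi_0$ and $\psi$ take values in $C^*(U)\otimes\mathcal B$ and agree modulo $C^*(U)\otimes\mathcal K$.

All these maps are $G$-equivariant, with $G$ acting trivially on $\mathcal B$, so we may restrict them to fixed points. For $R=C$ or $R=D$, define

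$$M_R=\{(x,m)\in D\oplus(R\otimes\mathcal B):\ m-\psi(x)\in R\otimes\mathcal K\}.$$

The extension $0\to R\otimes\mathcal K\to M_R\to D\to0$ is split by $\Psi=(\mathrm{id},\psi)$. The maps $\Phi_\tau=(\mathrm{id},\varphi_\tau):D\to M_D$ form a homotopy ending at the orthogonal sum $\Psi+(0,j)$. Hence, for $\xi\in K_*(D)$,

$$(0,j)_*\xi=(\Phi_0)_*\xi-\Psi_*\xi\quad\text{in }K_*(M_D).$$

The right side is already defined in $K_*(M_C)$, where it maps to zero in $K_*(D)$. So it comes from $K_*(C\otimes\mathcal K)$. By split exactness, $K_*(D\otimes\mathcal K)\to K_*(M_D)$ is injective. Therefore $j_*\xi\in K_*(D\otimes\mathcal K)$ also comes from $K_*(C\otimes\mathcal K)$. By stability, $\xi$ comes from $K_*(C)$. ∎
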